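\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\stp}{\stackrel{\mathbb P}{\rightarrow}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Distance covariance for discretized stochastic processes:\\
a short proof without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
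Consider an iid sample of pairs of stochastic processes on $[0,1]$, observed on a finite grid. Dehling, Matsui, Mikosch, Samorodnitsky and Tafakori determined the limits of the sample distance covariance and correlation of such data when the two components are independent. We give a short, self-contained proof of their theorem. It rests on two elementary moment bounds for a sample covariance, treats all exponents $\beta\in(0,2)$ at once, and uses no theory of $U$- or $V$-statistics. It also shows that the mesh of the grid may tend to zero arbitrarily slowly, and that the distance correlation needs no additional moments.
\end{abstract}

\section{Introduction}

\subsection{Distance covariance for vectors}
Distance covariance was introduced by \citet{SRB}, after work of \citet{Feu} in dimension one. For $\beta\in(0,2)$ and iid copies $(X_k,Y_k)$ of a pair $(X,Y)$ of random vectors, it is the number
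\begin{align}\label{eq:T}
T_\beta(X,Y)={}&\E\big[\|X_1-X_2\|_2^\beta\|Y_1-Y_2\|_2^\beta\big]
+\E\big[\|X_1-X_2\|_2^\beta\big]\,\E\big[\|Y_1-Y_2\|_2^\beta\big]\nonumber\\
&-2\,\E\big[\|X_1-X_2\|_2^\beta\|Y_1-Y_3\|_2^\beta\big],
\end{align}
provided the expectations are finite. It vanishes exactly when $X$ and $Y$ are independent, so its sample version is a natural statistic for testing independence. \citet{Lyons} extended the theory to metric spaces.

\subsection{Distance covariance for stochastic processes}
We work in the setting of \citet{DMMST}, whose results we quote with the numbering of the arXiv version. From now on, $X$ and $Y$ are measurable, stochastically continuous processes on $[0,1]$ with bounded paths, and $\|\cdot\|_2$ is the norm of $H=L^2[0,1]$. Put $A_{kl}=\|X_k-X_l\|_2^\beta$ and $B_{kl}=\|Y_k-Y_l\|_2^\beta$. The sample distance covariance and correlation are
\begin{align}
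T_{n,\beta}(X,Y)&=\frac1{n^2}\sum_{k,l=1}^nA_{kl}B_{kl}
+\frac1{n^4}\sum_{k,l=1}^nA_{kl}\sum_{k,l=1}^nB_{kl}
-\frac2{n^3}\sum_{k,l,m=1}^nA_{kl}B_{km},\label{eq:Tn}\\
R_{n,\beta}(X,Y)&=\frac{T_{n,\beta}(X,Y)}{\sqrt{T_{n,\beta}(X,X)\,T_{n,\beta}(Y,Y)}},\nonumber
\end{align}
with the convention $0/0=0$.

The paths are observed only along a partition $0=t_0<\dots<t_p=1$, which depends on $n$ and has mesh $\delta_n=\max_i(t_i-t_{i-1})$. The available statistics are therefore $T_{n,\beta}(X^{(p)},Y^{(p)})$ and $R_{n,\beta}(X^{(p)},Y^{(p)})$, where
\[
X^{(p)}(t)=X(t_i),\qquad Y^{(p)}(t)=Y(t_i),\qquad t\in(t_{i-1},t_i].
\]
The main result of \citet{DMMST}, their Theorem~3.1, concerns independent $X,Y$. Under conditions on moments, smoothness and the speed of $\delta_n\to0$, both statistics tend to zero, and after multiplication by $n$ they have weighted $\chi^2$ limits.

Their proof bounds the discretization error in each of the three terms of \eqref{eq:Tn}. It separates $\beta\le1$ from $\beta>1$, and finite from infinite variance (Proposition~7.1). A second series of estimates deals with the denominator of $R_{n,\beta}$ (Lemma~7.2). Finally, $T_{n,\beta}$ is identified as a degenerate $V$-statistic of order four (Appendix~A), and the limit theory of such statistics is invoked. \citet{MMRT} use the same method, with analogous growth conditions, for random fields on a lattice. We know of no other proof.

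\subsection{Objectives}
Our aim is to replace these arguments by a single one. After a change of variables, $T_{n,\beta}$ is the squared norm of an ordinary sample covariance. We compare the discretized and the complete data \emph{before} taking the norm. By bilinearity, the error is then a sum of two sample covariances, each between independent variables of which one is small. Thus the error carries its own factor $n^{-1/2}$, and no relation between $\delta_n$ and $n$ is required. The same bound controls the error of a projection on finitely many coordinates. Hence the only limit theorems needed for the sample are the law of large numbers and the central limit theorem in $\mathbb R^d$.

The ingredients are known. The change of variables is the embedding of \citet{Sch}; we construct it from Brownian integrals like those in Lemma~4.1 of \citet{DMMST}. The squared norm representation is due to \citet{Lyons} and \citet{SSGF}, and for kernels to \citet{GBSS}. The identity \eqref{eq:L2} below appears in \citet{SRB} in terms of characteristic functions. Bilinear expansion of an error is a standard device, used for regression residuals by \citet{LSP}, for example. So is truncation of an eigenfunction expansion; see \citet{Ser}. For completely observed data, \citet{Jan} proves consistency under moments of order $\beta$, \citet{DFG} derive the weak limit from a central limit theorem in Hilbert space, and \citet[Theorem~2.1]{Ede} states it with the product weights found below. Our contribution is the treatment of the discretization, and the resulting short proof of a stronger theorem. None of the results just cited is used without proof.

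Section~\ref{sec:cond} reduces the hypotheses to one condition, and Section~\ref{sec:main} states the theorem. Sections~\ref{sec:norm} and~\ref{sec:proof} contain the proof. The appendix, which is not needed for the theorem, treats dependent processes.

\section{Technical conditions}\label{sec:cond}

\subsection{The finite variance and finite $\beta$th moment cases}
Each part of Theorem~3.1 in \citet{DMMST} assumes $\delta_n\to0$ and one of two lists of conditions. The first list always contains (A1), and the second always contains (B1):
\begin{enumerate}
\item[(A1)] $X,Y$ are centered with finite second moments, and for some $c,\gamma_X,\gamma_Y>0$ and all $s,t$,
\[
\var(X(t)-X(s))\le c\,|t-s|^{\gamma_X},\qquad \var(Y(t)-Y(s))\le c\,|t-s|^{\gamma_Y}.
\]
\item[(B1)] $\E[\sup_{0<t\le1}|X(t)|^\beta]+\E[\sup_{0<t\le1}|Y(t)|^\beta]<\infty$.
\end{enumerate}
The other entries of the lists are growth conditions, such as (A2) and (B4), and the further moment and smoothness conditions (A3), (B2), (B3). We need none of them. We use only
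\begin{enumerate}
\item[(C)] $\E[\|X\|_2^\beta+\|Y\|_2^\beta]<\infty$ \ and \
$\varepsilon_n:=\E\big[\|X^{(p)}-X\|_2^\beta+\|Y^{(p)}-Y\|_2^\beta\big]\to0$.
\end{enumerate}

\subsection{Discussion of the conditions}
\begin{lemma}\label{lem:C}
If $\delta_n\to0$, then each of {\rm(A1)} and {\rm(B1)} implies {\rm(C)}.
\end{lemma}
\begin{proof}
It is enough to consider $X$. Under (A1) we have $\E\|X\|_2^2\le2\E[X(0)^2]+2c$ and $\E\|X^{(p)}-X\|_2^2\le c\,\delta_n^{\gamma_X}$, and Jensen's inequality gives (C).

Under (B1) let $M=1+\sup_{0<t\le1}|X(t)|$. For each $t\in(0,1]$, the variable $|X^{(p)}(t)-X(t)|/M$ is at most $2$, and it tends to zero in probability by stochastic continuity. Bounded convergence gives $\E[\|X^{(p)}-X\|_2^2/M^2]\to0$, so $\|X^{(p)}-X\|_2\stp0$. Since $\|X\|_2\le M$, $\|X^{(p)}-X\|_2\le2M$ and $\E[M^\beta]<\infty$, dominated convergence gives (C).
\end{proof}

\begin{example}
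For Brownian motions on an equidistant grid and $\beta=1$, the growth condition (A2) of \citet{DMMST} requires $p/n^2\to\infty$. Condition (C) holds as soon as $p\to\infty$. By (B1), this also suffices for $\alpha$-stable L\'evy motions and any $\beta<\alpha$.
\end{example}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\beta\in(0,2)$, and let $X,Y$ be independent and satisfy {\rm(C)}. There are non-negative sequences $(a_i)$ and $(b_j)$, with sums $\E\|X_1-X_2\|_2^\beta$ and $\E\|Y_1-Y_2\|_2^\beta$, such that, as $n\to\infty$:
\begin{enumerate}
\item[\rm(1)] $T_{n,\beta}(X^{(p)},Y^{(p)})\stp0$ and
$n\,\E\big|T_{n,\beta}(X^{(p)},Y^{(p)})-T_{n,\beta}(X,Y)\big|=O(\sqrt{\varepsilon_n})$;
\item[\rm(2)] $n\,T_{n,\beta}(X^{(p)},Y^{(p)})\std Q:=\sum_{i,j\ge1}a_ib_jN_{ij}^2$, where the $N_{ij}$ are iid standard normal;
\item[\rm(3)] $R_{n,\beta}(X^{(p)},Y^{(p)})\stp0$;
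\item[\rm(4)] $n\,R_{n,\beta}(X^{(p)},Y^{(p)})\std Q/(ab)$, where $a=(\sum_ia_i^2)^{1/2}$ and $b=(\sum_jb_j^2)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains all four parts of Theorem~3.1 in \citet{DMMST}. Their hypotheses imply (C) by Lemma~\ref{lem:C}. They write the limits in (2) and (4) as $\sum_i\lambda_i(N_i^2-1)+c$ with square summable $(\lambda_i)$. To obtain this form, let $(\lambda_i)$ enumerate the summable family $(a_ib_j)$, respectively $(a_ib_j/(ab))$, and take $c=\sum_i\lambda_i$.
\end{remark}

\section{The sample distance covariance as a squared norm}\label{sec:norm}

\begin{lemma}[Schoenberg]\label{lem:embed}
For $\beta\in(0,2)$ there are a real separable Hilbert space $(K,|\cdot|)$ and a map $\phi:H\to K$ with $\phi(0)=0$ and
\begin{equation}\label{eq:embed}
|\phi(x)-\phi(y)|^2=2\,\|x-y\|_2^\beta,\qquad x,y\in H.
\end{equation}
In particular, $\phi$ is continuous.
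\end{lemma}
\begin{proof}
Let $W$ be the coordinate process under Wiener measure $\nu$ on $C[0,1]$. Let $\mu(ds)=\kappa s^{-1-\beta}ds$ on $(0,\infty)$. As $0<\beta<2$, we can choose $\kappa$ such that $\int(1-e^{-s^2/2})\,\mu(ds)=1$. Take for $K$ the complex space $L^2(\mu\times\nu)$ with the real inner product $\operatorname{Re}\int f\bar g$, and put
\[
\phi(x)=\exp\Big({\rm i}s\int_0^1x\,dW\Big)-1.
\]
Since $\int(x-y)\,dW$ is centered normal with variance $\|x-y\|_2^2$,
\[
|\phi(x)-\phi(y)|^2=2\int_0^\infty\big(1-e^{-s^2\|x-y\|_2^2/2}\big)\,\mu(ds)=2\,\|x-y\|_2^\beta .
\]
The case $y=0$ shows that $\phi(x)\in K$.
\end{proof}

We also write $|\cdot|$ for the norm of the Hilbert tensor product $K\otimes K$, in which $\ip{u\otimes v}{u'\otimes v'}=\ip u{u'}\ip v{v'}$. Let $P=I-n^{-1}\1\1^\top$ be the $n\times n$ centering matrix, an orthogonal projection of rank $n-1$. Given iid copies $(U_k,V_k)$ of a pair $(U,V)$ of random elements of $K$, with sample means $\ov U,\ov V$, the sample covariance is
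\begin{equation}\label{eq:Cn}
C_n(U,V)=\frac1n\sum_{k=1}^n(U_k-\ov U)\otimes(V_k-\ov V)=\frac1n\sum_{k,l=1}^nP_{kl}\,U_k\otimes V_l .
\end{equation}
It is bilinear, and it does not change when constants are added to $U$ or $V$.

\begin{lemma}\label{lem:norm}
For any random elements $X,Y$ of $H$ we have $T_{n,\beta}(X,Y)=|C_n(\phi(X),\phi(Y))|^2$.
\end{lemma}
\begin{proof}
Multiplying out $\tr(PAPB)$ and comparing with \eqref{eq:Tn} gives
\[
n^2\,T_{n,\beta}(X,Y)=\tr(PAPB)=\tr(PAP\cdot PBP).
\]
Put $U_k=\phi(X_k)$ and $V_k=\phi(Y_k)$. By \eqref{eq:embed}, $A_{kl}=\frac12|U_k|^2+\frac12|U_l|^2-\ip{U_k}{U_l}$. Since $P\1=0$, we get $(PAP)_{kl}=-\ip{U_k-\ov U}{U_l-\ov U}$, and likewise for $B$. Hence the trace equals
\[
\sum_{k,l=1}^n\ip{U_k-\ov U}{U_l-\ov U}\ip{V_k-\ov V}{V_l-\ov V}=n^2\,|C_n(U,V)|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All approximations will be handled by the next result. Write $\sigma(U)=(\E|U-\E U|^2)^{1/2}$.

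\begin{proposition}\label{prop:key}
Let $U,U',V,V'$ be square integrable random elements of $K$, and compute $C_n$ from iid copies of this quadruple. Put $d=\sigma(U'-U)\,\sigma(V')+\sigma(U)\,\sigma(V'-V)$. For every $n\ge1$:
\begin{enumerate}
\item[\rm1.] $\E|C_n(U',V')-C_n(U,V)|\le d$.
\item[\rm2.] If $(U,U')$ is independent of $(V,V')$, then $n\,\E|C_n(U',V')-C_n(U,V)|^2\le d^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The difference equals $C_n(U'-U,V')+C_n(U,V'-V)$. By the triangle inequality in $L^1$ and $L^2$, it suffices to show for all centered square integrable $U,V$ that
\begin{align}
\E|C_n(U,V)|&\le\sigma(U)\,\sigma(V),\label{eq:L1}\\
\E|C_n(U,V)|^2&=\frac{n-1}{n^2}\,\sigma^2(U)\,\sigma^2(V)\qquad\text{if $U,V$ are independent.}\label{eq:L2}
\end{align}
We have $\E|U_k-\ov U|^2=(1-1/n)\,\sigma^2(U)$, and likewise for $V$. So \eqref{eq:L1} follows by applying the Cauchy--Schwarz inequality to each term of the first sum in \eqref{eq:Cn}. If $U,V$ are independent, the terms of the second sum are orthogonal:
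\[
\E\ip{U_k\otimes V_l}{U_{k'}\otimes V_{l'}}=\E\ip{U_k}{U_{k'}}\;\E\ip{V_l}{V_{l'}}
=\sigma^2(U)\,\sigma^2(V)\,\1(k=k',\,l=l').
\]
Since $\sum_{k,l}P_{kl}^2=\tr P=n-1$, this gives \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U,V,U^{(p)},V^{(p)}$ be the images of $X,Y,X^{(p)},Y^{(p)}$ under $\phi$. The pair $(U,U^{(p)})$ is independent of $(V,V^{(p)})$. By \eqref{eq:embed} and (C), $U$ and $V$ are square integrable, and
\begin{equation}\label{eq:eps}
\E|U^{(p)}-U|^2+\E|V^{(p)}-V|^2=2\varepsilon_n\to0 .
\end{equation}
Put $S_n=\sqrt n\,|C_n(U,V)|$ and $S_n'=\sqrt n\,|C_n(U^{(p)},V^{(p)})|$. By Lemma~\ref{lem:norm},
\begin{gather}
n\,T_{n,\beta}(X,Y)=S_n^2,\qquad n\,T_{n,\beta}(X^{(p)},Y^{(p)})=(S_n')^2,\label{eq:TS}\\
n\,R_{n,\beta}(X^{(p)},Y^{(p)})=\frac{(S_n')^2}{|C_n(U^{(p)},U^{(p)})|\;|C_n(V^{(p)},V^{(p)})|}.\label{eq:RS}
\end{gather}

\emph{Step 1: removing the discretization.} Proposition~\ref{prop:key} and \eqref{eq:eps} give
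\begin{equation}\label{eq:disc}
\E(S_n'-S_n)^2=O(\varepsilon_n),\qquad \E|C_n(U^{(p)},U^{(p)})-C_n(U,U)|\to0,
\end{equation}
and the second relation also holds for $V$.

\emph{Step 2: the limits for complete paths.} The covariance operator of $U$ is non-negative and has finite trace. It therefore has an orthonormal basis $(e_i)$ of eigenvectors, with eigenvalues $a_i\ge0$, and
\[
\sum_ia_i=\sigma^2(U)=\tfrac12\E|U_1-U_2|^2=\E\|X_1-X_2\|_2^\beta .
\]
Define $(f_j)$ and $(b_j)$ from $V$ in the same way. We claim that
\begin{equation}\label{eq:full}
S_n\std\sqrt Q,\qquad |C_n(U,U)|\stp a,\qquad |C_n(V,V)|\stp b .
\end{equation}

Let $U^{[m]}$ and $V^{[m]}$ be the projections of $U$ and $V$ on the spans of $e_1,\dots,e_m$ and $f_1,\dots,f_m$. Put $\xi_{ki}=\ip{U_k-\E U}{e_i}$ and $\eta_{kj}=\ip{V_k-\E V}{f_j}$. The coordinate of $\sqrt n\,C_n(U^{[m]},V^{[m]})$ along $e_i\otimes f_j$ is
\[
\frac1{\sqrt n}\sum_{k=1}^n\xi_{ki}\eta_{kj}-\sqrt n\;\ov\xi_i\,\ov\eta_j
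\]
for $i,j\le m$, and zero otherwise; the bars denote averages over $k$. The last term has second moment $a_ib_j/n\to0$. By independence, the products $\xi_{1i}\eta_{1j}$ are centered and uncorrelated, with variances $a_ib_j$. So the central limit theorem in $\mathbb R^{m^2}$ applies. Also, the coordinate of $C_n(U^{[m]},U^{[m]})$ along $e_i\otimes e_j$, $i,j\le m$, tends to $a_i\1(i=j)$ by the law of large numbers. Thus, for fixed $m$,
\begin{equation}\label{eq:finite}
\sqrt n\,|C_n(U^{[m]},V^{[m]})|\std\Big(\sum_{i,j\le m}a_ib_jN_{ij}^2\Big)^{1/2},\qquad
|C_n(U^{[m]},U^{[m]})|\stp\Big(\sum_{i\le m}a_i^2\Big)^{1/2}.
\end{equation}

Now let $m\to\infty$. The right-hand sides of \eqref{eq:finite} increase to $\sqrt Q$ and $a$, where $\E Q<\infty$. We have $\sigma^2(U-U^{[m]})=\sum_{i>m}a_i\to0$, and likewise for $V$. By Proposition~\ref{prop:key}, the left-hand sides converge in $L^1$ to $S_n$ and $|C_n(U,U)|$, \emph{uniformly in $n$}. Hence the limits in $m$ and $n$ may be interchanged in the expectation of any bounded Lipschitz function of these variables. Together with the same argument for $C_n(V,V)$, this proves \eqref{eq:full}.

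\emph{Step 3: conclusion.} By \eqref{eq:disc} and \eqref{eq:full}, $S_n'\std\sqrt Q$. In view of \eqref{eq:TS}, this proves (2) and the first half of (1). The sequences $(S_n)$ and $(S_n')$ are eventually bounded in $L^2$ by \eqref{eq:L2}. So \eqref{eq:disc} and the Cauchy--Schwarz inequality give $\E|(S_n')^2-S_n^2|=O(\sqrt{\varepsilon_n})$, the second half of (1).

By \eqref{eq:disc} and \eqref{eq:full}, the denominator in \eqref{eq:RS} tends to $ab$ in probability. If $ab>0$, Slutsky's lemma gives (4), and hence (3). If, say, $a=0$, then $\|X_1-X_2\|_2=0$ a.s. Then $X_1(t)=X_2(t)$ a.s.\ for almost every $t$, and by stochastic continuity for every $t$. In this case $R_{n,\beta}(X^{(p)},Y^{(p)})$ and $Q/(ab)$ both equal $0/0=0$ a.s.
\end{proof}

\appendix
\section{Dependent processes and the condition $T_\beta(X,Y)=0$}

The same representation gives consistency for dependent processes. It also gives a short proof that $T_\beta(X,Y)=0$ characterizes independence. This fact is due to \citet{Lyons} for $\beta\le1$ and to \citet[Theorem~4.2]{DMMST} for $\beta<2$; see \citet{Jan} for another proof and \citet{ZGD} for related results on Gaussian kernels. We use that products of Gaussian functions are Gaussian, an idea familiar from approximation theory \citep{HKK}.

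\begin{proposition}
Let $\beta\in(0,2)$ and $\E[\|X\|_2^\beta+\|Y\|_2^\beta]<\infty$, where $X,Y$ may be dependent. Put $U=\phi(X)-\E\phi(X)$, $V=\phi(Y)-\E\phi(Y)$ and $\Gamma=\E[U\otimes V]$.
\begin{enumerate}
\item[\rm(1)] Under {\rm(C)}, $T_{n,\beta}(X^{(p)},Y^{(p)})\stp|\Gamma|^2$.
\item[\rm(2)] If the expectations in \eqref{eq:T} are finite, then $T_\beta(X,Y)=|\Gamma|^2$.
\item[\rm(3)] $\Gamma=0$ if and only if $X,Y$ are independent.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The treatment of $C_n(U,U)$ in Steps 1 and 2 uses only part 1 of Proposition~\ref{prop:key} and the law of large numbers. It applies equally to $C_n(U,V)$, whose coordinates tend to those of $\Gamma$.

(2) By Fubini's theorem, $\E[|U-u|^2|V-v|^2]<\infty$ for some $u,v\in K$. Hence $\E[|U|^2|V|^2]<\infty$, and all expectations below exist. For symmetric kernels $F_{kl},G_{kl}$ in the $k$th and $l$th observations, consider the symmetric bilinear form
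\[
\Lambda(F,G)=\E[F_{12}G_{12}]+\E[F_{12}]\,\E[G_{12}]-2\,\E[F_{12}G_{13}].
\]
It vanishes if $F_{kl}=h_k+h_l$, where $h_k=h(X_k,Y_k)$. Since $A_{kl}=\frac12|U_k|^2+\frac12|U_l|^2-\ip{U_k}{U_l}$, we may replace $A_{kl}$ by $-\ip{U_k}{U_l}$ in $T_\beta(X,Y)=\Lambda(A,B)$, and likewise for $B$. As $U,V$ are centered, only $\E[\ip{U_1}{U_2}\ip{V_1}{V_2}]=|\Gamma|^2$ remains.

(3) Independence gives $\Gamma=\E U\otimes\E V=0$. Conversely, let $\Gamma=0$. Then $\ip{\phi(X)}f$ and $\ip{\phi(Y)}g$ are uncorrelated for all $f,g\in K$. For $z\in H$ and a compact interval $J\subset(0,\infty)$ of positive length, the choice $f=\mu(J)^{-1}\1(s\in J)\exp({\rm i}s\int z\,dW)$ gives
\[
\ip{\phi(x)}f=\frac1{\mu(J)}\int_J\big(e^{-s^2\|x-z\|_2^2/2}-e^{-s^2\|z\|_2^2/2}\big)\,\mu(ds).
\]
Choose $g$ of the same form and shrink both intervals to points. By bounded convergence, $\cov(F(X),G(Y))=0$ for all $F,G$ in the class
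\[
\mathcal G=\big\{x\mapsto c\,e^{-r\|x-z\|_2^2}:\ c,r>0,\ z\in H\big\}.
\]
Completing the square shows that $\mathcal G$ is closed under multiplication. So is the class of bounded functions $F(x)G(y)$, $F,G\in\mathcal G$. This class generates the Borel $\sigma$-field of $H\times H$: letting $r\to0$ in one factor shows that all balls in the other coordinate are measurable. By the functional monotone class theorem, two probability measures which agree on a multiplicative class of bounded functions agree on the $\sigma$-field it generates. Thus the law of $(X,Y)$ on $H\times H$ is the product of its marginals.

We pass to point values as in \citet{DMMST}. By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $t$ we have $X(t)=\lim_{k\to\infty}k\int_t^{t+1/k}X(u)\,du$ a.s., and likewise for $Y$. So the restrictions of $X$ and $Y$ to a dense set of times are independent. Stochastic continuity extends this to $[0,1]$.
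\end{proof}

\end{document}
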